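\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\OACC}{\textsf{OACC}}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\ALG}{\texttt{ALG}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Beyond Elastic and Separable Costs: The Exact Competitive Ratio and the Complete Design Space of Online Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal competitive ratio of online allocation with convex costs (\OACC) for every nondecreasing convex cost $f$, separable or not. It equals the best constant in Doob's maximal inequality for the conjugate $f^*$, and a deterministic algorithm attains it. We also describe all deterministic algorithms with a given ratio. This extends the main theorem of Sang, Sun and Tan, which treats separable costs under a third-order elasticity condition. Their question whether every competitive reserve function lies in their design space turns out to have a negative answer.

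We then evaluate the constant. For every cost with a monotone gradient, the optimal ratio is within a factor $12$ of $4\ln(1+K)$, where $K$ is the doubling constant of $y\cdot\nabla f(y)-f(y)$. This decides which such costs admit a competitive algorithm, and it improves the $O(\sigma\tau/(\tau-1))$ bound of Azar et al.\ to the tight $\Theta(\sigma+\ln\frac{\sigma-1}{\tau-1})$. Without a monotone gradient the number $m$ of supply nodes matters. The ratio is $(4+o(1))\ln^2m$ for the squared peak load, and it can exceed $m^{0.58}$ for the square of a monotone norm.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A supplier who can produce more of a resource at a rising marginal cost has to decide how much to sell now without knowing what later customers will pay. Blum et al.~\cite{BGMS} introduced this problem, which is now called \emph{online allocation with convex costs} (\OACC). It models, for example, the sale of computing capacity whose energy cost grows with the load.

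The problem is best understood when the cost is a sum over supply nodes. Huang and Kim~\cite{HK} reduced this case to the feasibility of a differential equation. They showed that the optimal ratio for the cost $y^\sigma$ is $\sigma^{\sigma/(\sigma-1)}$; see also~\cite{TLWT}. Recently Sang, Sun and Tan~\cite{SST} proved that the same ratio is optimal for all \emph{strongly $(\tau,\sigma)$-elastic} costs, and they found a whole region of optimal pricing rules. For non-separable costs with a monotone gradient, Azar et al.~\cite{Azar} gave an $O(\sigma\tau/(\tau-1))$-competitive algorithm when the growth order lies between $\tau$ and $\sigma$. Ray et al.~\cite{Ray} obtained the optimal ratio for polynomials. These results leave two gaps.

\begin{itemize}
\item \textit{The optimal ratio is known only for special costs.} The differential equation describes a single node, so it does not apply when nodes share a cost. The non-separable results above need a monotone gradient, which excludes a charge on the peak load, and they give only sufficient conditions for a finite ratio.
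\item \textit{The design space may be incomplete.} The region in~\cite{SST} is traced out by solutions of a differential equation. Whether it contains every competitive pricing rule is posed there as an open problem. Algorithms that are not pricing rules are not described at all.
\end{itemize}

We close both gaps by relating \OACC\ to a martingale inequality.

\subsection{Our Contributions and Techniques}

Let $M$ be a martingale in $\R_+^m$ with final value $M_\infty$ and coordinatewise maximum $\Mb$. Our main result (Theorem~\ref{thm:main}) is that, for every nondecreasing convex cost $f$, an $\alpha$-competitive algorithm exists if and only if
\[
\E f^*(\Mb)\le\alpha\,\E f^*(M_\infty)\qquad\text{for all such } M.
\]
For $f(y)=y^\sigma$ this is Doob's $L^q$ inequality with $q=\sigma/(\sigma-1)$, whose sharp constant is $\sigma^{\sigma/(\sigma-1)}$. Theorem~\ref{thm:space} goes further and identifies, after any history, exactly which decisions are compatible with ratio $\alpha$. Proposition~\ref{prop:incomplete} shows that the region of~\cite{SST} misses competitive pricing rules whenever it is more than a single curve.

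The best constant can be computed in many cases.
\begin{itemize}
\item For every cost with a monotone gradient it lies between $\frac13\ln(1+K)$ and $4\ln(1+K)$, where $K$ is the doubling constant of the supplier's surplus (Theorem~\ref{thm:doubling}). This yields the tight ratio for the class of Azar et al.\ (Corollary~\ref{cor:azar}).
\item It equals $\sigma^{\sigma/(\sigma-1)}$ on a class that contains both the costs of~\cite{SST} and the polynomials of~\cite{Ray} (Theorem~\ref{thm:power}).
\item It equals $(1+o(1))(q\ln m)^q$ for the peak-load cost $\|y\|_\infty^\sigma$ (Theorem~\ref{thm:peak}). For other norms it can be polynomial in $m$ (Theorem~\ref{thm:norms}).
\end{itemize}

The lower bound in Theorem~\ref{thm:main} offers unlimited demand at prices that follow a martingale. The harder direction says that no other input is worse. To prove it, we charge the algorithm a pseudo-cost equal to the reward it needs in hand to survive every martingale continuation of the current history. Prepending one price to a martingale gives another martingale. Together with the minimax theorem, this shows that the algorithm can always afford the charge.

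\subsection{Further Related Work}

\textit{Pseudo-costs.} Pricing at the marginal cost of a larger load goes back to~\cite{BGMS}, and it is used in~\cite{HK,Azar,Ray,SST}. The sufficient condition in Lemma~\ref{lem:fixed} below comes from this line of work. Our algorithm for Theorem~\ref{thm:doubling} averages the cost over a random rescaling. Patton~\cite{Patton} uses an exponentially weighted average of this kind for concave returns. Kesselheim, Molinaro and Singla~\cite{KMS} handle norm objectives by approximating them with functions that have monotone gradients.

\textit{Martingales in online algorithms.} The closest work in method is by Kesselheim, Molinaro, Patton and Singla~\cite{KMPS}. They use minimax duality and inequalities for coordinatewise maxima of vector martingales to bound the ratios of fractional set cover and load balancing. Their algorithms follow the posterior mean of the offline solution. Our martingale is a price process, and the inequality is necessary as well as sufficient for each individual cost. Turning a martingale inequality into a strategy through an extremal function is Burkholder's method~\cite{Burk}. It has been used in online learning~\cite{FRS} and for pathwise hedging~\cite{ABPST,BN}. Our pseudo-cost combines this idea with an analogue of the work function~\cite{KP}. The rising prices that may crash, used in Theorem~\ref{thm:doubling}, are the standard hard input for one-way trading~\cite{EFKT}.

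\textit{Maximal inequalities.} When $f$ is a power of a norm, our constant measures the Hardy--Littlewood property of the dual lattice~\cite{GMT}. The example in Theorem~\ref{thm:norms} adapts the iterated $L_p(L_q)$ constructions of Bourgain~\cite{Bourgain} and Qiu~\cite{Qiu}. For one node, the growth condition in Theorem~\ref{thm:power} corresponds to the one in Levinson's extension of Hardy's inequality~\cite{Levinson}.

\section{Problem Formulation, Assumptions, and Preliminaries}

\subsection{Problem Formulation}

There are $m$ supply nodes, and a load $y\in\R_+^m$ costs $f(y)$. A \emph{request} is a compact convex set $R\subset\R\times\R_+^m$ that contains $(0,0)$. Its elements $(v,x)$ are \emph{options}, with reward $v$ and load $x$. An \emph{instance} is a finite sequence $\I=(R_1,\dots,R_T)$ of requests. The algorithm knows $f$ but not $T$. When $R_t$ arrives, it irrevocably picks an option, aiming to solve
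\[
(\OACC)\qquad \max_{(v_t,x_t)\in R_t}\ \sum_{t=1}^Tv_t-f\Big(\sum_{t=1}^Tx_t\Big).
\]
A \emph{single-node request} is a segment from $(0,0)$ to $(v,we_j)$ with $v,w\ge0$. Our results hold for any class of requests that contains all single-node requests. Two such classes are the following.
\begin{itemize}
\item \textit{The model of~\cite{SST}.} Here $R_t$ is the convex hull of $(0,0)$ and the points $(v_{t,j},w_{t,j}e_j)$ for $j\in[m]$.
\item \textit{Fractional combinatorial auctions}~\cite{HK,Azar}. Here $R_t$ is the convex hull of a finite menu of bundles with their values.
\end{itemize}

\subsection{Assumptions}

An algorithm is \emph{$\alpha$-competitive}, for $1\le\alpha<\infty$, if $\OPT(\I)\le\alpha\,\E[\ALG(\I)]$ for every instance $\I$. As in~\cite{SST}, no additive constant is allowed. Our only standing assumption is the following.

\begin{assumption}\label{ass}
The cost $f:\R_+^m\to\R_+$ is continuous, convex and nondecreasing, with $f(0)=0$.
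\end{assumption}

Vectors are compared coordinatewise. We say that $f$ has a \emph{monotone gradient} if it is continuously differentiable and $\nabla f$ is nondecreasing. Every differentiable separable cost has this property.

For comparison, the costs in~\cite{SST} are separable. Each node cost is smooth and strictly convex, with $f'(0)=0$ and nondecreasing elasticity $yf''/f'$. It is \emph{strongly $(\tau,\sigma)$-elastic} if also $\tau-2\le yf'''(y)/f''(y)\le\sigma-2$. The lower bound there takes $\sigma$ to be tight, meaning that $yf''/f'\to\sigma-1$ as $y\to\infty$.

\subsection{Preliminaries}

For a price vector $p\in\R_+^m$ and a request $R$, put
\[
f^*(p)=\sup_{y\ge0}\,[\,p\cdot y-f(y)\,]\in[0,\infty],\qquad u_R(p)=\max_{(v,x)\in R}\,[\,v-p\cdot x\,]\ge0 .
\]
The function $f^*$ is convex and nondecreasing, and $u_R$ is nonincreasing. Every $y\ge0$ has a \emph{supporting price} $p\ge0$, meaning that $f(y)=p\cdot y-f^*(p)$. Indeed, any subgradient at $y$ of the finite convex function $z\mapsto f(z^+)$ on $\R^m$ will do.

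\emph{Pseudo-utility maximization} with a pseudo-cost $V$ picks an option maximizing $v-V(y+x)$, where $y$ is the current load. For one node, a \emph{reserve function} $\phi$ in the sense of~\cite{SST} corresponds to $V(y)=\int_0^yf'(\phi(u))\dd u$. We use the following known criterion, proved in Appendix~\ref{app:space} for completeness.

\begin{lemma}[cf.~\cite{HK,Azar,Ray}]\label{lem:fixed}
Let $\alpha\ge1$, and let $V$ satisfy Assumption~\ref{ass} and have a monotone gradient. If
\begin{equation}\label{eq:fixed}
f^*(\nabla V(y))\le\alpha\,\big(V(y)-f(y)\big)\qquad\text{for all }y\ge0,
\end{equation}
then pseudo-utility maximization with $V$ is $\alpha$-competitive.
\end{lemma}

\section{Optimal Ratio and Complete Design Space}

This section states the main results. Their proofs are in Appendix~\ref{app:space}.

\subsection{Connecting \OACC\ to Martingale Inequalities}

A \emph{price martingale} is a martingale $M=(M_0,\dots,M_n)$ with values in $\R_+^m$ on a finite probability space. The length $n$ is arbitrary, and $M_0$ may be random. We write $M_\infty=M_n$ and $\Mb=(\max_kM_{k,j})_{j\in[m]}$.

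\begin{definition}[Doob Constant]
$D(f)$ is the least $\alpha\in[1,\infty)$ such that
\begin{equation}\label{eq:doob}
\E f^*(\Mb)\le\alpha\,\E f^*(M_\infty)
\end{equation}
for every price martingale $M$. If there is no such $\alpha$, then $D(f)=\infty$.
\end{definition}

\begin{theorem}[Exact Competitive Ratio]\label{thm:main}
Let $f$ satisfy Assumption~\ref{ass} and let $1\le\alpha<\infty$. If $\alpha<D(f)$, then no algorithm, even a randomized one, is $\alpha$-competitive. If $\alpha\ge D(f)$, then the deterministic Algorithm~\ref{alg} below is $\alpha$-competitive.
\end{theorem}

The two sides of~\eqref{eq:doob} have a direct meaning. Suppose that in round $k$ any amount of resource $j$ can be sold at unit price $M_{k,j}$. An online supplier gains nothing in expectation by selling early, so it earns at most $\E f^*(M_\infty)$. The offline supplier sells each resource at its peak and earns $\E f^*(\Mb)$.

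Since $D(f)$ does not depend on the class of requests, arbitrary bundles are no harder than single-node requests. This gives a useful closure property.

\begin{corollary}[Sums and Linear Maps]\label{cor:closure}
If $f(y)=\sum_{i=1}^\ell f_i(A_iy)$, where the $f_i$ satisfy Assumption~\ref{ass} and the $A_i$ are nonnegative matrices, then $D(f)\le\max_iD(f_i)$. For a separable cost $f(y)=\sum_jf_j(y_j)$, equality holds.
\end{corollary}

\subsection{Characterizing the Design Space}

Fix $\alpha\ge1$. For an instance $\I=(R_1,\dots,R_T)$ and $z\in\R_+^m$, define
\begin{equation}\label{eq:G}
G_\I(z)=\sup\Big\{\sum_tv_t+z\cdot x'-f\Big(\sum_tx_t+x'\Big)\ :\ (v_t,x_t)\in R_t,\ x'\ge0\Big\}.
\end{equation}
This is the offline optimum when, besides $\I$, there is unlimited demand at prices $z$. The \emph{pseudo-cost after $\I$} is
\begin{equation}\label{eq:V}
V_\I(y)=\sup_M\ \E\Big[M_\infty\cdot y-f^*(M_\infty)+\frac1\alpha\,G_\I(\Mb)\Big],
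\end{equation}
where $M$ ranges over price martingales with $\E f^*(M_\infty)<\infty$. We write $\I R$ for $\I$ followed by $R$.

\begin{algorithm}[ht]
\caption{Pseudo-utility maximization with a history-dependent pseudo-cost}\label{alg}
\DontPrintSemicolon
\textbf{Inputs:} $f$ and $\alpha\ge D(f)$.\;
\textbf{Initialize:} $\I=\emptyset$ and $y=0$.\;
\While{a request $R$ arrives}{
Pick $(v,x)\in R$ maximizing $v-V_{\I R}(y+x)$.\;
Set $\I\leftarrow\I R$ and $y\leftarrow y+x$.\;
}
\end{algorithm}

A \emph{state} $(\I,r,y)$ records the requests so far, the total reward and the total load. Call it \emph{safe} if $r\ge V_\I(y)$.

\begin{theorem}[Complete Design Space]\label{thm:space}
Let $f$ satisfy Assumption~\ref{ass} and let $1\le\alpha<\infty$.
\begin{enumerate}[label=(\roman*)]
\item A deterministic algorithm is $\alpha$-competitive if and only if every state it reaches is safe.
\item From a safe state $(\I,r,y)$, the options in any request $R$ that lead to a safe state form a nonempty compact convex set. The function $v-V_{\I R}(y+x)$ attains its maximum over $R$, and this set contains all its maximizers.
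\item The initial state $(\emptyset,0,0)$ is safe if and only if $\alpha\ge D(f)$.
\end{enumerate}
\end{theorem}

Thus the $\alpha$-competitive deterministic algorithms are exactly the rules that always choose from the set in (ii). Any such rule is allowed, including one guided by forecasts.

\subsection{Reserve Functions Outside the Known Region}

For one node, the design space of~\cite{SST} is the region swept out by the nondecreasing solutions of
\begin{equation}\label{eq:ode}
\phi'(y)=\alpha\,\frac{f'(\phi(y))-f'(y)}{\phi(y)f''(\phi(y))}\quad(y>0),\qquad\phi(0)=0,\qquad\phi(y)\ge y .
\end{equation}
It is shown there that this region lies between two extremal solutions $\phi_{\rm lb}\le\phi_{\rm ub}$.

\begin{proposition}[Incompleteness]\label{prop:incomplete}
Let $m=1$, and let $f$ be continuously differentiable with $f''>0$ on $(0,\infty)$. Let $\phi_-\le\phi_+$ be distinct continuous nondecreasing solutions of~\eqref{eq:ode}. Then some continuous nondecreasing $\alpha$-competitive reserve function is strictly below $\phi_-$ on an interval.
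\end{proposition}

Taking $\phi_-=\phi_{\rm lb}$ and $\phi_+=\phi_{\rm ub}$ answers the completeness question of~\cite{SST} in the negative. This includes the optimal ratio: for $f(y)=y^2+y^3$ and $\alpha=3\sqrt3$, the two extremal solutions have different initial slopes~\cite{SST}. The reason for the failure is that high early prices build up slack in~\eqref{eq:fixed}, which can be spent later on a discount.

A competitive rule can even sell below marginal cost. For $f(y)=y^2/2$ and $\alpha=9/2$, the lines $\frac32y$ and $3y$ solve~\eqref{eq:ode}. Let $\phi$ equal $3y$ on $[0,1]$, equal $3$ on $[1,3.1]$, be linear on $[3.1,3.2]$, and equal $\frac32y$ from $3.2$ on. This $\phi$ is $\frac92$-competitive, although $\phi(y)<y$ on $(3,3.1]$.

\section{Applications of the Characterization}

We now evaluate $D(f)$. Throughout, $\sigma>1$ and $q=\sigma/(\sigma-1)$.

\subsection{Costs with Monotone Gradients}

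For a cost with a monotone gradient, define the \emph{surplus}
\[
h(y)=y\cdot\nabla f(y)-f(y)=f^*(\nabla f(y)).
\]
It is the profit from selling $y$ at marginal cost, and it is nonnegative and nondecreasing. The \emph{doubling constant} $K(f)$ is the least $K\ge1$ with $h(2y)\le Kh(y)$ for all $y\ge0$, and is $\infty$ if there is none.

\begin{theorem}[Closed Form up to a Constant]\label{thm:doubling}
If $f$ has a monotone gradient, then
\[
\tfrac13\ln\big(1+K(f)\big)\ \le\ D(f)\ \le\ 4\ln\big(1+K(f)\big).
\]
In particular, a competitive algorithm exists if and only if $K(f)<\infty$.
\end{theorem}

The upper bound uses a fixed pseudo-cost $V(y)=\E[f(Sy)/S]$ with an explicit random factor $S\in[1,2]$. Each decision is therefore a single convex program. The theorem reaches well beyond elastic costs even for one node. For instance, the cost with $f''(y)=2+\sin y$ has $K(f)\le12$, while $yf'''/f''$ is unbounded.

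\begin{corollary}[Growth Order between $\tau$ and $\sigma$]\label{cor:azar}
Let $1<\tau\le\sigma$. If $f$ has a monotone gradient and $\tau f(y)\le y\cdot\nabla f(y)\le\sigma f(y)$ for all $y$, then
\[
D(f)\le4\ln\Big(1+2^\sigma\,\frac{\sigma-1}{\tau-1}\Big)=O\Big(\sigma+\ln\frac{\sigma-1}{\tau-1}\Big).
\]
The one-node cost with $f'(y)=\max\{y^{\tau-1},y^{\sigma-1}\}$ matches this bound up to an absolute constant factor.
\end{corollary}

Azar et al.~\cite{Azar} assume the upper growth bound and $\nabla f(sy)\ge s^{\tau-1}\nabla f(y)$ for $s\ge1$. The latter implies our lower growth bound, and the matching example satisfies it. So the corollary improves their dependence on $1/(\tau-1)$ from linear to logarithmic, and this cannot be improved further.

When the surplus grows no faster than a power at every scale, we obtain the exact constant.

\begin{theorem}[Exact Ratio under Power Growth]\label{thm:power}
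\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $f$ has a monotone gradient and $h(sy)\le s^\sigma h(y)$ for all $s\ge1$ and $y\ge0$, then $D(f)\le\sigma^{\sigma/(\sigma-1)}$.
\item If there are loads $y^{(i)}$ with $f(y^{(i)})>0$ and $f(sy^{(i)})/f(y^{(i)})\to s^\sigma$ for every $s\ge0$, then $D(f)\ge\sigma^{\sigma/(\sigma-1)}$.
\end{enumerate}
\end{theorem}

Both earlier exact results are special cases. For a strongly $(\tau,\sigma)$-elastic cost, $f''(su)\le s^{\sigma-2}f''(u)$ and $h(y)=\int_0^yuf''(u)\dd u$, which gives (i). Tightness of $\sigma$ gives (ii) as $y^{(i)}\to\infty$. For a convex polynomial of degree $\sigma$ with nonnegative coefficients, $h=\sum_k(k-1)f_k$, where $f_k$ is the homogeneous part of degree $k$. This gives (i), and (ii) holds along the ray through $(1,\dots,1)$. The proofs for this subsection are in Appendix~\ref{app:monotone}.

\subsection{Costs without Monotone Gradients}

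The bounds above do not depend on $m$. This changes when raising one load can lower the marginal cost of another, as under a charge on the peak load.

\begin{theorem}[Peak Load]\label{thm:peak}
For fixed $\sigma$ and $f(y)=\|y\|_\infty^\sigma$, we have $D(f)=(1+o(1))(q\ln m)^q$ as $m\to\infty$.
\end{theorem}

Other norms are much harder, so the degree of a cost does not control its ratio even up to polylogarithmic factors.

\begin{theorem}[General Norms]\label{thm:norms}
For every $m=4^k$ there is a monotone norm on $\R^m$ with $D(\|\cdot\|^\sigma)\ge(3/2)^{kq}$. For $\sigma=2$ this equals $m^{\log_2(3/2)}\ge m^{0.58}$. Every monotone norm on $\R^m$ satisfies $D(\|\cdot\|^2)\le4m$.
\end{theorem}

Here a norm is monotone if it is a nondecreasing function of the absolute values of the coordinates. Both theorems are proved in Appendix~\ref{app:norms}. By Theorem~\ref{thm:main}, each proof needs only a martingale estimate.

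\section{Conclusions and Future Work}

The optimal competitive ratio of \OACC\ is the Doob constant of the cost, and one inequality on the state describes all optimal deterministic algorithms. Three questions remain. First, we do not claim that Algorithm~\ref{alg} is efficient for general costs, and it would be useful to know when $V_\I$ can be computed quickly. Second, the worst ratio for squared norms lies between $m^{0.58}$ and $4m$, and we do not know the right exponent. Third, our results concern fractional allocations with unrestricted values. We have not treated indivisible requests or hard capacities with a known value bound.

\begin{thebibliography}{99}
\small
\bibitem{ABPST} B.~Acciaio, M.~Beiglb\"ock, F.~Penkner, W.~Schachermayer, and J.~Temme. A trajectorial interpretation of Doob's martingale inequalities. \emph{Ann. Appl. Probab.} 23, 2013.
\bibitem{Azar} Y.~Azar, N.~Buchbinder, T.-H.~H.~Chan, S.~Chen, I.~R.~Cohen, A.~Gupta, Z.~Huang, N.~Kang, V.~Nagarajan, J.~Naor, and D.~Panigrahi. Online algorithms for covering and packing problems with convex objectives. \emph{FOCS}, 2016.
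\bibitem{BN} M.~Beiglb\"ock and M.~Nutz. Martingale inequalities and deterministic counterparts. \emph{Electron. J. Probab.} 19, 2014.
\bibitem{BGMS} A.~Blum, A.~Gupta, Y.~Mansour, and A.~Sharma. Welfare and profit maximization with production costs. \emph{FOCS}, 2011.
\bibitem{Bourgain} J.~Bourgain. Some remarks on Banach spaces in which martingale difference sequences are unconditional. \emph{Ark. Mat.} 21, 1983.
\bibitem{Burk} D.~L.~Burkholder. Boundary value problems and sharp inequalities for martingale transforms. \emph{Ann. Probab.} 12, 1984.
\bibitem{EFKT} R.~El-Yaniv, A.~Fiat, R.~M.~Karp, and G.~Turpin. Optimal search and one-way trading online algorithms. \emph{Algorithmica} 30, 2001.
\bibitem{FRS} D.~J.~Foster, A.~Rakhlin, and K.~Sridharan. Online learning: Sufficient statistics and the Burkholder method. \emph{COLT}, 2018.
\bibitem{GMT} J.~Garc\'ia-Cuerva, R.~Mac\'ias, and J.~L.~Torrea. The Hardy--Littlewood property of Banach lattices. \emph{Israel J. Math.} 83, 1993.
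\bibitem{HK} Z.~Huang and A.~Kim. Welfare maximization with production costs: A primal dual approach. \emph{Games Econom. Behav.} 118, 2019. arXiv:1411.4384.
\bibitem{KMPS} T.~Kesselheim, M.~Molinaro, K.~Patton, and S.~Singla. Online algorithms via minimax and posterior matching. arXiv:2608.01616, 2026.
\bibitem{KMS} T.~Kesselheim, M.~Molinaro, and S.~Singla. Supermodular approximation of norms and applications. \emph{STOC}, 2024. arXiv:2406.15180.
\bibitem{KP} E.~Koutsoupias and C.~H.~Papadimitriou. On the $k$-server conjecture. \emph{J. ACM} 42, 1995.
\bibitem{Levinson} N.~Levinson. Generalizations of an inequality of Hardy. \emph{Duke Math. J.} 31, 1964.
\bibitem{Patton} K.~Patton. Online resource allocation with concave, diminishing-returns objectives. \emph{SODA}, 2026.
\bibitem{Qiu} Y.~Qiu. On the UMD constants for a class of iterated $L_p(L_q)$ spaces. \emph{J. Funct. Anal.} 263, 2012.
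\bibitem{Ray} M.~Ray, O.~Sadeghi, L.~J.~Ratliff, and M.~Fazel. Function design for improved competitive ratio in online resource allocation with procurement costs. arXiv:2012.12457, 2020.
\bibitem{SST} H.~Sang, B.~Sun, and X.~Tan. Beyond a single optimal design: A dynamical systems characterization of online allocation with convex costs. arXiv:2609.22651, 2026.
\bibitem{TLWT} X.~Tan, A.~Leon-Garcia, Y.~Wu, and D.~H.~K.~Tsang. Online combinatorial auctions for resource allocation with supply costs and capacity limits. \emph{IEEE J. Sel. Areas Commun.} 38, 2020.
\end{thebibliography}

\appendix

\section{Proofs Related to the Optimal Ratio and the Design Space}\label{app:space}

\subsection{Proof of Lemma~\ref{lem:fixed}}

Let $y_t$ be the load after request $t$, and put $p_t=\nabla V(y_t)$. Since $R_t$ is convex, first-order optimality gives $v_t-p_t\cdot x_t=u_{R_t}(p_t)$. Convexity of $V$ gives $p_t\cdot x_t\ge V(y_t)-V(y_{t-1})$. Also $p_t\le p_T$, so $u_{R_t}(p_t)\ge u_{R_t}(p_T)\ge0$. Summing over $t$ and using~\eqref{eq:fixed},
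\[
\ALG\ge\sum_tu_{R_t}(p_T)+V(y_T)-f(y_T)\ge\frac1\alpha\Big(\sum_tu_{R_t}(p_T)+f^*(p_T)\Big).
\]
The last bracket is at least $\OPT$, by the definitions of $u_{R_t}$ and $f^*$.\qed

\subsection{Proof of Theorem~\ref{thm:space}}

Call a price martingale \emph{admissible} if $\E f^*(M_\infty)<\infty$. The function $G_\I$ is nondecreasing and satisfies
\begin{equation}\label{eq:Gfacts}
G_\emptyset=f^*,\qquad G_\I(z)\ge\OPT(\I),\qquad G_{\I R}(z)\le G_\I(z)+u_R(z).
\end{equation}
For the last inequality, an option $(v,x)\in R$ has $v\le u_R(z)+z\cdot x$, and its load $x$ can be added to $x'$ in~\eqref{eq:G}.

\medskip\noindent\textbf{Part (i), sufficiency.}
Let $(\I,r,y)$ be safe, and let $p$ be a supporting price of $y$. The constant martingale $M\equiv p$ is admissible, so
\[
r\ge V_\I(y)\ge p\cdot y-f^*(p)+\tfrac1\alpha G_\I(p)\ge f(y)+\tfrac1\alpha\OPT(\I).
\]
Hence $\ALG(\I)=r-f(y)\ge\OPT(\I)/\alpha$.

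\medskip\noindent\textbf{Part (i), necessity.}
Suppose that an $\alpha$-competitive deterministic algorithm reaches $(\I,r,y)$. Fix an admissible $M$ and a number $L>0$. Continue $\I$ with rounds $k=0,\dots,n$. In round $k$, for each $j\in[m]$, present the single-node request with endpoint $(LM_{k,j},Le_j)$.

Let $X_k\in[0,L]^m$ be the load allocated in round $k$, and put $X=\sum_kX_k$. The reward in round $k$ is $M_k\cdot X_k$. Since $X_k$ is a function of $M_0,\dots,M_k$, we have $\E[M_k\cdot X_k]=\E[M_\infty\cdot X_k]$. Therefore, on the extended instance,
\[
\E[\ALG]=r+\E\big[M_\infty\cdot X-f(y+X)\big]\le r+\E\big[f^*(M_\infty)-M_\infty\cdot y\big].
\]
Offline, one can serve $\I$ in any way and also sell any $x'\in[0,L]^m$ at prices $\Mb$. So $\OPT$ is at least the supremum in~\eqref{eq:G} at $z=\Mb$, restricted to $x'\in[0,L]^m$. This restricted supremum increases to $G_\I(\Mb)$ as $L\to\infty$. Since $\OPT\le\alpha\,\ALG$ for each outcome, we get
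\[
\tfrac1\alpha\E G_\I(\Mb)\le r+\E\big[f^*(M_\infty)-M_\infty\cdot y\big].
\]
Taking the supremum over $M$ gives $V_\I(y)\le r$.

\medskip\noindent\textbf{Part (ii).}
Let $(\I,r,y)$ be safe. For an admissible $M$ and $(v,x)\in R$, put
\[
\Lambda_M(v,x)=r+v-\E\Big[M_\infty\cdot(y+x)-f^*(M_\infty)+\tfrac1\alpha G_{\I R}(\Mb)\Big].
\]
An option leads to a safe state exactly when $\Lambda_M(v,x)\ge0$ for all admissible $M$.

We first treat one martingale. Let $p=\E M_\infty=\E M_0$, and let $N=(p,M_0,\dots,M_n)$. Then $N$ is an admissible price martingale with $N_\infty=M_\infty$, $\overline N\ge\Mb$ and $\overline N\ge p$. By~\eqref{eq:Gfacts} and monotonicity,
\[
G_{\I R}(\Mb)\le G_{\I R}(\overline N)\le G_\I(\overline N)+u_R(\overline N)\le G_\I(\overline N)+u_R(p).
\]
The right side has finite expectation because $V_\I(y)\le r$. So $\Lambda_M$ is a finite affine function of $(v,x)$, and
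\begin{align}
\max_R\Lambda_M&\ge r+u_R(p)-\E\Big[N_\infty\cdot y-f^*(N_\infty)+\tfrac1\alpha G_\I(\overline N)\Big]-\tfrac1\alpha u_R(p)\notag\\
&\ge r-V_\I(y)+\Big(1-\frac1\alpha\Big)u_R(p)\ \ge\ 0.\label{eq:one}
\end{align}

Next take finitely many admissible martingales $M^1,\dots,M^\ell$. We may assume they have equal length, by repeating final values. Given a probability vector $\lambda$, draw $i$ with probability $\lambda_i$ at time $0$ and then run $M^i$. This is an admissible price martingale $M$ with $\Lambda_M=\sum_i\lambda_i\Lambda_{M^i}$. The minimax theorem for bi-affine functions on compact convex sets, together with~\eqref{eq:one}, gives
\[
\max_R\,\min_i\Lambda_{M^i}=\min_\lambda\,\max_R\sum_i\lambda_i\Lambda_{M^i}\ge0 .
\]
So the compact convex sets $\{(v,x)\in R:\Lambda_M(v,x)\ge0\}$ have the finite intersection property. Their intersection is therefore nonempty, compact and convex.

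Finally, $r+v-V_{\I R}(y+x)=\inf_M\Lambda_M(v,x)$ is upper semicontinuous, so it attains its maximum on $R$. We have just shown that this maximum is nonnegative. Hence every maximizer leads to a safe state.

\medskip\noindent\textbf{Part (iii).}
By~\eqref{eq:Gfacts}, $V_\emptyset(0)\le0$ says that~\eqref{eq:doob} holds for all admissible $M$. For other $M$, it holds trivially.\qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:closure}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\alpha\ge D(f)$, then Algorithm~\ref{alg} starts in a safe state by Theorem~\ref{thm:space}(iii). It stays safe by (ii), so it is $\alpha$-competitive by (i).

Conversely, suppose a randomized algorithm is $\alpha$-competitive. Replace its choice at each request by the expectation of that choice. This is a deterministic online algorithm, and it is feasible because requests are compact and convex. By Jensen's inequality its objective is at least the expected objective of the randomized one, so it is $\alpha$-competitive too. By (i) the initial state is safe, and by (iii) $\alpha\ge D(f)$.
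\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closure}]
Put $F(z_1,\dots,z_\ell)=\sum_if_i(z_i)$. Then $F^*(p_1,\dots,p_\ell)=\sum_if_i^*(p_i)$, and adding the inequalities~\eqref{eq:doob} gives $D(F)\le\max_iD(f_i)$.

We have $f(y)=F(Ay)$, where $A$ stacks the matrices $A_i$. Map each request $R$ for $f$ to the request $\{(v,Ax):(v,x)\in R\}$ for $F$. Run an optimal algorithm for $F$, and pick a preimage of each option it chooses. This preserves both $\ALG$ and $\OPT$, so $D(f)\le D(F)$ by Theorem~\ref{thm:main}.

For a separable cost, $f_j(s)=f(se_j)$, so the inequality just proved also gives $D(f_j)\le D(f)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:incomplete}}

Put $P_\pm=f'\circ\phi_\pm$ and $V_\pm(y)=\int_0^yP_\pm$. Equation~\eqref{eq:ode} says that $\frac{\mathrm d}{\mathrm dy}f^*(P_\pm)=\alpha(P_\pm-f')$. Hence
\[
f^*(P_\pm)=\alpha(V_\pm-f).
\]
The function $P_-$ is strictly increasing. Indeed, if $\phi_-$ were constant on an interval, then~\eqref{eq:ode} would force $\phi_-(y)=y$ there, which is impossible.

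Pick $y_0$ with $P_+(y_0)>P_-(y_0)$. Since $\phi_-(y)\ge y$, there is $y_1>y_0$ with $P_-(y_1)=P_+(y_0)$. We define a continuous nondecreasing price $P$ in three pieces, and check~\eqref{eq:fixed} for $V(y)=\int_0^yP$.
\begin{itemize}
\item On $[0,y_0]$, let $P=P_+$. Then~\eqref{eq:fixed} holds with equality.
\item On $[y_0,y_1]$, let $P=P_+(y_0)$. Here $P\ge P_-\ge f'$, so $V-f$ is nondecreasing while $f^*(P)$ is constant. Thus~\eqref{eq:fixed} persists. Moreover $\eta:=V(y_1)-V_-(y_1)>0$.
\item On $[y_1,\infty)$, let $P$ be continuous and nondecreasing, with $P(y_1)=P_-(y_1)$, $P\le P_-$ and $0<\int_{y_1}^\infty(P_--P)\le\eta$. Then $V\ge V_-$, so $f^*(P)\le f^*(P_-)=\alpha(V_--f)\le\alpha(V-f)$.
\end{itemize}
For the third piece one can take $P=P_-\circ\ell$. Here $\ell=y_1$ on $[y_1,y_1+\varepsilon]$, $\ell(y)=y$ for $y\ge y_1+2\varepsilon$, $\ell$ is linear in between, and $\varepsilon>0$ is small. By Lemma~\ref{lem:fixed}, $\phi=(f')^{-1}\circ P$ is $\alpha$-competitive. It is strictly below $\phi_-$ on $(y_1,y_1+2\varepsilon)$.\qed

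\medskip
The example after the proposition has this form, with $y_0=1$, $y_1=2$, $\eta=1.5$ and $\int_2^\infty(P_--P)=0.99$.

\section{Proofs Related to Costs with Monotone Gradients}\label{app:monotone}

\subsection{Preliminaries}

\begin{lemma}\label{lem:look}
Let $f$ have a monotone gradient, let $S\ge1$ be a bounded random variable, and put $V(y)=\E[f(Sy)/S]$. Then $V$ satisfies Assumption~\ref{ass} and has a monotone gradient. Moreover,
\[
f^*(\nabla V(y))\le\E h(Sy),\qquad V(y)-f(y)=\int_1^\infty\Pr(S\ge s)\,\frac{h(sy)}{s^2}\dd s .
\]
\end{lemma}

\begin{proof}
We have $\nabla V(y)=\E\nabla f(Sy)$, and $V$ inherits the stated properties from $f$. The inequality is Jensen's inequality for $f^*$. The identity follows by integrating $\frac{\mathrm d}{\mathrm ds}\big(f(sy)/s\big)=h(sy)/s^2$ from $1$ to $S$ and taking expectations.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:doubling}}

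\noindent\textbf{Upper bound.}
Assume $K=K(f)<\infty$, and put $\beta=2\ln(1+K)$. Let $S\in[1,2]$ satisfy
\[
\Pr(S\ge s)=e^{-\beta(1-1/s)}\qquad(1\le s\le2).
\]
Then $S$ has density $\beta s^{-2}\Pr(S\ge s)$ on $[1,2)$ and an atom of mass $1/(1+K)$ at $2$. By Lemma~\ref{lem:look},
\[
\beta\,\big(V(y)-f(y)\big)=\E\big[h(Sy)\one_{S<2}\big]\ge\frac K{1+K}\,h(y)\ge\frac{h(2y)}{1+K}=\E\big[h(Sy)\one_{S=2}\big].
\]
Hence $f^*(\nabla V(y))\le\E h(Sy)\le2\beta\,(V(y)-f(y))$. Lemma~\ref{lem:fixed} and Theorem~\ref{thm:main} give $D(f)\le2\beta$.

\medskip\noindent\textbf{Lower bound.}
If $K(f)\le7$, the claim follows from $D(f)\ge1>\frac13\ln8$. Otherwise fix $K$ with $7<K<K(f)$, and choose $y$ with $h(2y)>Kh(y)$. Put $\varphi(s)=f(sy)$. By Corollary~\ref{cor:closure}, $D(f)\ge D(\varphi)$.

Let $g=\varphi^*$, $a=\varphi'(1)$ and $b=\varphi'(2)$. Then $g(a)=h(y)$ and $g(b)=h(2y)$. Since $1\in\partial g(a)$ and $2\in\partial g(b)$, every chord of $g$ over $[a,b]$ has slope in $[1,2]$. Put $\delta=h(2y)/K$. Then $g(a)<\delta$, and
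\[
b-a\ge\frac{g(b)-g(a)}2\ge\frac{(K-1)\delta}2>\delta .
\]
Take a partition $a+\delta=b_0<b_1<\dots<b_n=b$. Let $M$ start at $b_0$. From $b_i$ with $i<n$, it moves to $b_{i+1}$ with probability $(b_i-a)/(b_{i+1}-a)$. Otherwise it drops to $a$ and stays there. This is a martingale with $\Pr(\Mb\ge b_i)=\delta/(b_i-a)$. Therefore
\begin{align*}
\E g(M_\infty)&=g(a)+\frac\delta{b-a}\big(g(b)-g(a)\big)\le3\delta,\\
\E g(\Mb)&=g(b_0)+\sum_{i=1}^n\big(g(b_i)-g(b_{i-1})\big)\frac\delta{b_i-a}\ge\delta+\delta\sum_{i=1}^n\frac{b_i-b_{i-1}}{b_i-a}.
\end{align*}
As the partition is refined, the last sum tends to $\ln\frac{b-a}\delta\ge\ln\frac{K-1}2$. Since $K>7$,
\[
D(\varphi)\ge\frac13\ln\frac{e(K-1)}2\ge\frac13\ln(1+K).
\]
Letting $K\uparrow K(f)$ completes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:azar}}

The hypothesis gives $(\tau-1)f\le h\le(\sigma-1)f$ and $f(2y)\le2^\sigma f(y)$. Hence $K(f)\le2^\sigma(\sigma-1)/(\tau-1)$, and Theorem~\ref{thm:doubling} gives the upper bound.

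The example satisfies $s^{\tau-1}f'(y)\le f'(sy)\le s^{\sigma-1}f'(y)$ for $s\ge1$, so it meets the hypothesis. It has $h(1)=(\tau-1)/\tau$ and $h(2)-h(1)=(\sigma-1)(2^\sigma-1)/\sigma$. Therefore
\[
K(f)\ge\frac{\sigma-1}{\tau-1}\cdot\frac{2^\sigma-1}\sigma\ge\frac{\sigma-1}{\tau-1}\cdot2^{\sigma/2}\ln2,
\]
where the last step uses $\sinh t\ge t$. Theorem~\ref{thm:doubling} and $D(f)\ge1$ give $D(f)=\Omega(\sigma+\ln\frac{\sigma-1}{\tau-1})$.\qed

\subsection{Proof of Theorem~\ref{thm:power}}

\noindent\textbf{Part (i).}
Apply Lemma~\ref{lem:look} with $S\equiv\Delta=\sigma^{1/(\sigma-1)}$, the factor used in~\cite{HK,Ray,SST}. For $1\le s\le\Delta$ we have $h(sy)\ge(s/\Delta)^\sigma h(\Delta y)$. Since $\Delta^{\sigma-1}=\sigma$,
\[
V(y)-f(y)\ge\frac{h(\Delta y)}{\Delta^\sigma}\int_1^\Delta s^{\sigma-2}\dd s=\frac{h(\Delta y)}{\Delta^\sigma}\ge\frac{f^*(\nabla V(y))}{\Delta^\sigma}.
\]
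Lemma~\ref{lem:fixed} and Theorem~\ref{thm:main} give $D(f)\le\Delta^\sigma=\sigma^q$.

\medskip\noindent\textbf{Part (ii).}
Put $\varphi_i(s)=f(sy^{(i)})/f(y^{(i)})$ and $\varphi(s)=s^\sigma$. Multiplying a cost by $c>0$ does not change $D$, because $(cf)^*(p)=cf^*(p/c)$. So $D(\varphi_i)\le D(f)$ by Corollary~\ref{cor:closure}.

The functions $\varphi_i$ are monotone and converge pointwise to a continuous limit, so they converge uniformly on bounded intervals. Given $p\ge0$, choose $L$ with $L^{\sigma-1}>p$. For large $i$ we have $\varphi_i(L)>pL$, so by convexity the supremum defining $\varphi_i^*(p)$ is attained in $[0,L]$. It follows that $\varphi_i^*(p)\to\varphi^*(p)$. A price martingale takes finitely many values, so~\eqref{eq:doob} passes to the limit and $D(\varphi)\le D(f)$.

The conjugate $\varphi^*(p)$ is a positive multiple of $p^q$, so it remains to recall why Doob's constant $\sigma^q$ is sharp. Start a martingale at $1$ and run it for $n$ steps. In each step, multiply it by $1+\varepsilon$ with probability $1/(1+q\varepsilon)$. Otherwise divide it by $\sigma$ and stop. The mean is preserved because $q/\sigma=q-1$.

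Put $\rho=(1+\varepsilon)^q/(1+q\varepsilon)$, so that $1<\rho=1+O(\varepsilon^2)$. The stopped paths contribute
\[
a_n=\frac{q\varepsilon}{1+q\varepsilon}\cdot\frac{\rho^n-1}{\rho-1}
\]
to $\E\Mb^q$, and $\sigma^{-q}a_n$ to $\E M_\infty^q$. The unstopped path contributes $\rho^n$ to both. Since $\lim_n\rho^n/a_n=O(\varepsilon)$, letting $n\to\infty$ and then $\varepsilon\to0$ gives $D(\varphi)\ge\sigma^q$.\qed

\section{Proofs Related to Costs without Monotone Gradients}\label{app:norms}

If $f(y)=\|y\|^\sigma$ for a monotone norm with dual norm $N$, then $f^*(p)$ is a positive multiple of $N(p)^q$. So $D(f)$ is the best constant in
\begin{equation}\label{eq:lattice}
\E N(\Mb)^q\le D(f)\,\E N(M_\infty)^q .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:peak}}

Here $N$ is the $\ell_1$ norm. Put $Z=\|M_\infty\|_1$ and $A_k=\sum_j\max_{i\le k}M_{i,j}$, with $A_{-1}=0$. Write $A=A_n=\|\Mb\|_1$.

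\medskip\noindent\textbf{Upper bound.}
For $0<\lambda<\Mb_j$, let $\theta=\theta(j,\lambda)$ be the first $k$ with $M_{k,j}>\lambda$. By convexity of $t\mapsto t^q$,
\begin{equation}\label{eq:levels}
A^q\le q\sum_{k=0}^nA_k^{q-1}(A_k-A_{k-1})=q\sum_{j=1}^m\int_0^{\Mb_j}A_{\theta(j,\lambda)}^{q-1}\dd\lambda .
\end{equation}
Fix $0<\varepsilon<1/q$. Let $B=B(j,\lambda)$ be the event that $\lambda<\Mb_j$ and $A_\theta\le m\lambda/\varepsilon$.

If $\lambda<\Mb_j$ and $B$ fails, then $\lambda<\varepsilon A/m$. Such pairs $(j,\lambda)$ contribute at most $q\varepsilon A^q$ to~\eqref{eq:levels}.

The event $B$ is determined at time $\theta$, and $M_{\theta,j}>\lambda$ on it. By optional sampling,
\[
\lambda\,\E\big[\one_BA_\theta^{q-1}\big]\le\E\big[\one_BA_\theta^{q-1}M_{\infty,j}\big]\le\E\big[\one_{\lambda<A}\min\{A,m\lambda/\varepsilon\}^{q-1}M_{\infty,j}\big].
\]
We also have
\[
\int_0^A\min\{A,m\lambda/\varepsilon\}^{q-1}\frac{\mathrm d\lambda}\lambda=A^{q-1}\Big(\frac1{q-1}+\ln\frac m\varepsilon\Big).
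\]
Taking expectations in~\eqref{eq:levels} therefore gives
\[
(1-q\varepsilon)\,\E A^q\le q\Big(\frac1{q-1}+\ln\frac m\varepsilon\Big)\E\big[ZA^{q-1}\big].
\]
By H\"older's inequality, $D(f)^{1/q}\le q\big(\frac1{q-1}+\ln\frac m\varepsilon\big)/(1-q\varepsilon)$. With $\varepsilon=1/\ln m$, this is $(1+o(1))\,q\ln m$.

\medskip\noindent\textbf{Lower bound.}
Fix an integer $\ell\ge1$ and $0<\delta<1$, and put $\rho=(1-\delta)^{-1/q}$. Form $\ell$ disjoint blocks of $d=\lfloor m/\ell\rfloor$ nodes. Order each block uniformly at random, independently, and call its last node the winner. Independently, let $\kappa$ be geometric, with $\Pr(\kappa=b)=\delta(1-\delta)^{b-1}$ for $b\le\ell$, and lump all larger values into one outcome $\kappa>\ell$.

If $\kappa\le\ell$, let $M_\infty$ equal $\rho^\kappa$ at the winner of block $\kappa$ and $0$ elsewhere. Otherwise let $M_\infty=0$. For $b=1,\dots,\ell$ in turn, reveal the order of block $b$ one node at a time, and then reveal whether $\kappa=b$. Let $M_k$ be the conditional expectation of $M_\infty$ after $k$ revelations.

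Suppose $\kappa\ge b$. Just before the $i$th node of block $b$ is revealed, its coordinate equals $\delta\rho^b/(d-i+1)$. So, with $H_d=\sum_{i\le d}1/i$, for $\kappa\le\ell$ we have
\[
A\ge\delta H_d\sum_{b=1}^\kappa\rho^b=\delta H_d\,\frac{1-\rho^{-\kappa}}{1-\rho^{-1}}\,Z .
\]
The quantity $\Pr(\kappa=b)\rho^{qb}$ is the same for all $b\le\ell$. Hence
\[
D(f)\ge\frac{\E A^q}{\E Z^q}\ge H_d^{\,q}\Big(\frac\delta{1-(1-\delta)^{1/q}}\Big)^q\cdot\frac1\ell\sum_{b=1}^\ell(1-\rho^{-b})^q .
\]
Divide by $(\ln m)^q$. Let $m\to\infty$, then $\ell\to\infty$, and finally $\delta\to0$. This gives $\liminf_mD(f)/(\ln m)^q\ge q^q$.\qed

\subsection{Proof of Theorem~\ref{thm:norms}}

\noindent\textbf{Lower bound.}
Define monotone norms $N_k$ on $\R^{4^k}$ by $N_0=|\cdot|$ and
\[
N_{k+1}(a_1,b_1,a_2,b_2)=\max_{i\in\{1,2\}}\big(N_k(a_i)+N_k(b_i)\big).
\]
We show by induction that there is a price martingale with $N_k(M_\infty)\le1$ and $N_k(\Mb)\ge(3/2)^k$ in every outcome. For $k=0$, take the constant $1$.

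Let $X$ and $X'$ be independent copies of the martingale for $N_k$, and let $\xi\in\{1,2\}$ be an independent fair coin. Define $M_\infty=(a_1,b_1,a_2,b_2)$ by
\[
a_i=\one_{\xi\ne i}\,X_\infty,\qquad b_i=\one_{\xi=i}\,X'_\infty .
\]
For each $i$, one of $a_i$ and $b_i$ vanishes, so $N_{k+1}(M_\infty)\le1$.

Reveal $X$ step by step, then $\xi$, and then $X'$ step by step. Let $M$ be the resulting conditional expectations of $M_\infty$. In the first phase, both $a$-blocks of $M$ follow $X/2$. In the last phase, the block $b_\xi$ follows $X'$. Taking $i=\xi$ in the definition of the norm,
\[
N_{k+1}(\Mb)\ge\tfrac12N_k(\overline X)+N_k(\overline{X'})\ge(3/2)^{k+1}.
\]
This completes the induction. Let $\|\cdot\|$ be the dual norm of $N_k$. Then~\eqref{eq:lattice} gives $D(\|\cdot\|^\sigma)\ge(3/2)^{kq}$.

\medskip\noindent\textbf{Upper bound for $\sigma=2$.}
The unit ball of the dual norm $N$ is invariant under sign changes of the coordinates. Its John ellipsoid is unique, so it is invariant too, and hence axis-parallel. By John's theorem, there are weights $c_j>0$ with
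\[
\sum_jc_jp_j^2\le N(p)^2\le m\sum_jc_jp_j^2\qquad\text{for all }p.
\]
Applying Doob's inequality $\E\Mb_j^2\le4\,\E M_{\infty,j}^2$ to each coordinate gives $\E N(\Mb)^2\le4m\,\E N(M_\infty)^2$.\qed

\end{document}
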